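\documentclass[leqno,12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cf}{\textit{cf.}\;}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kt}{K^{\times}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Z}{\mathbb{Z}}
\def\sn{\smallskip\noindent}

\title{A short computation of the cycle map for products of
elliptic curves over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
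Hiranouchi and Hirayama determined the image of the Albanese kernel
under the cycle map modulo $p^n$ for a product of two elliptic curves
over a $p$-adic field. We give a short proof of their theorem,
for all $p$ and $n$, from local class field theory and Eisenstein's
criterion.
\end{abstract}

\section{Introduction}
Let $K$ be a finite extension of $\Qp$, and consider the surface
$X=E\times E'$, where $E$ and $E'$ are elliptic curves over $K$.
The Albanese kernel $T(X)\subset\CH_0(X)$ consists of the classes of
$0$-cycles which have degree $0$ and sum $0$ in $X(K)$.
This note concerns the \'etale cycle map
$$
  \rho:T(X)/p^n\longrightarrow H^4(X,\Z/p^n(2)).
$$
We give a new proof of the following theorem of Hiranouchi and Hirayama
(\cite{HH13}, Thm.\ 3.4).

\begin{theorem*}[Thm.\ \ref{thm:main}]
Suppose that each of $E$ and $E'$ has split multiplicative, good ordinary
or good supersingular reduction, and that $E[p^n]\subset E(K)$ and
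$E'[p^n]\subset E'(K)$. Then $\rho(T(X)/p^n)$ is isomorphic to

\sn
$\mathrm{(i)}$ $\Z/p^n$ if the reductions are both ordinary or both
split multiplicative,

\sn
$\mathrm{(ii)}$ $\Z/p^n\oplus\Z/p^n$ if the reductions are of different types.
\end{theorem*}

The cases without a supersingular factor are due to Takemoto \cite{Tak11}
(see also \cite{RS00}, \cite{Yam05}, \cite{MR09}).
The proof in \cite{HH13} locates the Kummer images of both curves in the
filtration of $\Kt/p^n$ by higher unit groups. For this it factors isogenies
of formal groups into steps of height one and extends a theorem of Kawachi
\cite{Kaw02}. It then computes ramification jumps, and the Hilbert symbol on
each pair of higher unit groups. The later papers \cite{Hir16} and
\cite{GL22} quote the theorem and work with the same filtration.
Gazaki (\cite{Gaz18}, \cite{Gaz19}) describes the annihilator of the image in
much greater generality when $p\ge5$, by integral $p$-adic Hodge theory.
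The theorem does not cover two supersingular curves; for recent work on that
case see \cite{Hir26}.

Our proof needs neither the unit filtration nor $p$-adic Hodge theory.
The image of $\rho$ is generated by cup products of Kummer classes, and the
point is to read the two classes differently: the first as an element of
$\Kt\otimes E[p^n]$, the second as a homomorphism from the Galois group to
$E'[p^n]$. By the reciprocity law the cup product is then an evaluation.
Hence, of the second class, we need only its image and the image of inertia.
Both are as large as possible for a supersingular curve, because the
$p^n$-division points of one suitable point are the roots of an Eisenstein
polynomial. This observation replaces the study of isogenies of formal groups
in \cite{HH13}.

In Section \ref{sec:formal} we prove what we need on the Kummer map of a curve
with good reduction. The arguments there are classical, and their sources are
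indicated. The theorem is deduced in Section \ref{sec:cycle}.

For a finite extension $L$ of $\Qp$, we write $\O_L$, $\m_L$, $k_L$ and
$U_L=\O_L^{\times}$ for its valuation ring, maximal ideal, residue field and
unit group, and $I_L\subset G_L$ for the inertia subgroup of its absolute Galois
group. We put $k=k_K$ and fix a uniformizer $\pi$ of $K$.
The kernel and cokernel of multiplication by $m$ on an abelian group $A$ are
$A[m]$ and $A/m$. Homomorphisms from Galois groups are continuous.

\section{Formal Groups}
\label{sec:formal}
Let $E$ be an elliptic curve over $K$ such that $V:=E[p^n]\subset E(K)$.
By the Weil pairing, $K$ contains a primitive $p^n$-th root of unity $\zeta$,
which we fix. For $a\in\Kt$, define $\chi_a:G_K\to\Z/p^n$ by
$\sigma(a^{1/p^n})=\zeta^{\chi_a(\sigma)}a^{1/p^n}$.
Kummer theory gives an identification
\begin{equation}
\label{eq:Kummer}
  \Kt\otimes V=\Hom(G_K,V)=H^1(K,V),\qquad
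  a\otimes v=\bigl(\sigma\mapsto\chi_a(\sigma)v\bigr).
\end{equation}
For a direct summand $W$ of $V$, it identifies $\Kt\otimes W$ with
$\Hom(G_K,W)$. The Kummer map $\delta:E(K)\to H^1(K,V)$ is given by
$$
  \delta(P)(\sigma)=\sigma R-R
  \qquad\text{for any $R\in E(\Kbar)$ with $p^nR=P$.}
$$

In the rest of this section, $E$ has {\it good reduction} $\Et$.
We recall some basic facts from \cite{Sil09}, Chaps.\ IV, V and VII.
For a finite extension $L/K$, the reduction map $E(L)\to\Et(k_L)$,
$P\mapsto\widetilde P$, is surjective. Its kernel $\Ehat(L)$ is the set $\m_L$
with the formal group law of $E$. The subsets $\m_L^i$ are subgroups of
$\Ehat(L)$, isomorphic to $\O_L$ for large $i$, and the law induced on
$\m_L^i/\m_L^{i+1}$ is addition. The height $h$ of $\Ehat$ modulo $\m_K$ is
$1$ in the ordinary case and $2$ in the supersingular case, and
$\Et[p^n]:=\Et(\kbar)[p^n]\simeq(\Z/p^n)^{2-h}$.

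The first unit coefficient of the multiplication series $[p^n](T)$ occurs in
degree $p^{nh}$. For $t\in\m_L$, the Weierstrass preparation theorem
therefore gives
\begin{equation}
\label{eq:prep}
  [p^n](T)-t=u_t(T)f_t(T),
\end{equation}
where $u_t\in\O_L[\![T]\!]^{\times}$ and $f_t$ is a monic polynomial congruent
to $T^{p^{nh}}$ modulo $\m_L$. The roots of $f_t$ are the solutions of
$p^nR=t$ in $\Ehat(\Kbar)$. In particular $p^n$ is surjective on
$\Ehat(\Kbar)$. Putting $C:=\Ehat(\Kbar)[p^n]$, we obtain an exact sequence
\begin{equation}
\label{eq:C}
  0\to C\to V\to\Et[p^n]\to0.
\end{equation}
Thus $C$ is a direct summand of $V$, free of rank $h$ over $\Z/p^n$,
and $\Et[p^n]\subset\Et(k)$.

Let $F$ be the Frobenius endomorphism of $\Et$ over $k$. For $r\ge1$, the
endomorphism $F^r-1$ has finite kernel. Its factors $F-1$ and
$1+F+\cdots+F^{r-1}$ are therefore non-zero, hence surjective on $\Et(\kbar)$.

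First we regard $\delta(P)$ as a homomorphism $G_K\to V$.

\begin{proposition}
\label{prop:values}
$\mathrm{(i)}$ We have $\delta(P)(I_K)\subset C$ for every $P\in E(K)$.
Equality holds for the point $P\in\Ehat(K)$ with parameter $\pi$.

\sn
$\mathrm{(ii)}$ The subgroups $\delta(P)(G_K)$, for $P\in E(K)$, generate $V$.
\end{proposition}

\begin{proof}
(i) For $\sigma\in I_K$, the points $\sigma R$ and $R$ have the same
reduction, so $\sigma R-R\in C$. Now take $t=\pi$ in (\ref{eq:prep}).
Since $f_\pi(0)=-\pi/u_\pi(0)$, the polynomial $f_\pi$ is Eisenstein over the
maximal unramified extension of $K$. Hence a root $R$ has $p^{nh}=\#C$
conjugates under $I_K$, and the differences $\sigma R-R$ exhaust $C$.

\sn
(ii) By (i) and (\ref{eq:C}), it suffices to obtain each $w\in\Et[p^n]$ as the
reduction of some $\delta(P)(\sigma)$. Choose $x\in\Et(\kbar)$ with
$(F-1)x=w$. Then $p^nx$ is fixed by $F$, so it lifts to a point $P\in E(K)$.
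If $p^nR=P$, then $\widetilde R-x\in\Et[p^n]\subset\Et(k)$.
For a lift $\sigma\in G_K$ of the Frobenius, the reduction of
$\delta(P)(\sigma)$ is thus $(F-1)\widetilde R=(F-1)x=w$.
\end{proof}

Next we regard $\delta(P)$ as an element of $\Kt\otimes V$. Since
$\Kt=U_K\times\pi^{\Z}$, this group contains $U_K\otimes V$ as a direct summand.

\begin{proposition}
\label{prop:units}
$\mathrm{(i)}$ We have $\delta(E(K))\subset U_K\otimes V$.

\sn
$\mathrm{(ii)}$ If $E$ has ordinary reduction, then
$\delta(\Ehat(K))=U_K\otimes C$.
\end{proposition}

\begin{proof}
(i) Let $L/K$ be the unramified extension of degree $r=p^n$.
We check that every $P\in E(K)$ is a norm from $E(L)$.
Choose $x\in\Et(\kbar)$ with $(1+F+\cdots+F^{r-1})x=\widetilde P$.
Applying $F-1$ shows that $x\in\Et(k_L)$. After subtracting the norm of a lift
of $x$, we may assume $P\in\Ehat(K)$. On each quotient $\m_L^i/\m_L^{i+1}$,
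the norm $\Ehat(L)\to\Ehat(K)$ induces the trace $k_L\to k$, which is
surjective. By completeness, $P$ is a norm.

The Kummer map takes norms to corestrictions, and under (\ref{eq:Kummer}) the
corestriction is $N_{L/K}\otimes1$. Hence $\delta(P)$ is a sum of elements
$N_{L/K}(a)\otimes v$ with $a\in L^{\times}$. These lie in $U_K\otimes V$,
because the valuation of $N_{L/K}(a)$ is divisible by $p^n$.

\sn
(ii) For $P\in\Ehat(K)$ we can take $R$ in $\Ehat(\Kbar)$. Then $\delta(P)$ has
values in $C$, and it vanishes only if $R\in\Ehat(K)$. By (i), $\delta$
therefore embeds $\Ehat(K)/p^n$ in
$$
  (\Kt\otimes C)\cap(U_K\otimes V)=U_K\otimes C\simeq U_K/p^n.
$$
It remains to compare orders. Let $A$ be $\Ehat(K)$ or $U_K$. In both cases
$\#A[p^n]=p^n$, and $A$ has a subgroup of finite index isomorphic to $\O_K$.
By the snake lemma, the ratio $\#(A/p^n)/\#A[p^n]$ is unchanged on passing to
a subgroup of finite index. Thus $\#(A/p^n)=p^n\cdot\#(\O_K/p^n)$ in both cases.
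\end{proof}

The use of an Eisenstein polynomial in Proposition \ref{prop:values} (i) is
familiar from Lubin--Tate theory \cite{LT65}. Proposition \ref{prop:values} (ii)
is an elementary case of Bloch's surjectivity theorem for the Galois symbol of
$\mathbb{G}_m$ and a Jacobian \cite{Blo81}. The surjectivity of the norm is a
case of \cite{Maz72}, Cor.\ 4.4, and it has been applied to symbols before
(\Cf \cite{GH21}, Sect.\ 4). Proposition \ref{prop:units} (ii) goes back to
Takemoto \cite{Tak11}; proofs by counting appear in \cite{HH13}, Sect.\ 3 and
\cite{Hir21}, Lem.\ 3.3.

\section{Cycle map}
\label{sec:cycle}
Let $X=E\times E'$, and assume that $V=E[p^n]$ and $V'=E'[p^n]$ consist of
$K$-rational points. Objects attached to $E'$ carry a prime.
For a finite extension $L/K$, let
$$
  S_L\subset H^2(L,V\otimes V')
$$
be the subgroup generated by the cup products $\delta(P)\cup\delta'(Q)$ with
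$P\in E(L)$ and $Q\in E'(L)$. We start, as \cite{HH13} does, from the standard
description of $\rho$ by the Galois symbol (\cite{RS00}, Cor.\ 2.4.1 and
Rem.\ 2.4.2; \cite{Yam05}, proof of Prop.\ 2.4): the group
$H^2(K,V\otimes V')$ is a direct summand of $H^4(X,\Z/p^n(2))$, and
\begin{equation}
\label{eq:symbol}
  \rho(T(X)/p^n)=\sum_{L/K\ \mathrm{finite}}\Cor_{L/K}(S_L).
\end{equation}
This description is formal and does not involve the reduction of the curves.
It expresses that $T(X)$ is generated by the push-forwards of the cycles
$([P]-[O])\times([Q]-[O'])$ on the surfaces $X_L$, that the class of $[P]-[O]$
is $\delta(P)$, and that cycle classes are compatible with products and
push-forwards.

Next we recall local class field theory (\cite{Ser79}, Chap.\ XI, Sect.\ 2;
Chap.\ XIII, Sect.\ 4; Chap.\ XIV, Props.\ 3 and 5).
The root of unity $\zeta$ and the invariant of the Brauer group identify
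$H^2(L,\Z/p^n)$ with $\Z/p^n$, and hence
$$
  H^2(L,V\otimes V')=V\otimes V'.
$$
Corestriction preserves invariants, so it becomes the identity.
Thus (\ref{eq:symbol}) reads
\begin{equation}
\label{eq:sum}
  \rho(T(X)/p^n)=\sum_{L/K\ \mathrm{finite}}S_L\ \subset\ V\otimes V'.
\end{equation}
The reciprocity map $\theta:\Kt\to G_K^{\mathrm{ab}}$ has dense image, and
$\theta(U_K)$ is the image of $I_K$. For $a\in\Kt$ and
$\chi\in\Hom(G_K,\Z/p^n)$, one has $\chi_a\cup\chi=\pm\chi(\theta(a))$,
with a sign that depends only on conventions.

\begin{lemma}
\label{lem:cup}
For a direct summand $W$ of $V$ and $\psi\in\Hom(G_K,V')$, we have
$$
  (\Kt\otimes W)\cup\psi=W\otimes\psi(G_K),\qquad
  (U_K\otimes W)\cup\psi=W\otimes\psi(I_K).
$$
\end{lemma}

\begin{proof}
Applying the above formula to the coordinates of $\psi$ in a basis of $V'$, we
get $(a\otimes v)\cup\psi=\pm\,v\otimes\psi(\theta(a))$.
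Now let $v$ run through $W$, and $a$ through $\Kt$ or $U_K$.
\end{proof}

Suppose that $E$ has {\it split multiplicative reduction}.
Tate's uniformization is a $G_K$-isomorphism
$\Kbar^{\times}/q^{\Z}\simeq E(\Kbar)$ which induces $\Kt/q^{\Z}\simeq E(K)$
(\cite{Sil94}, Chap.\ V, Thms.\ 3.1 and 5.3). In this case we define
$C\subset V$ to be the subgroup generated by the image $c$ of $\zeta$.
It is a direct summand isomorphic to $\Z/p^n$. If $P$ is the image of
$a\in\Kt$, we can take for $R$ the image of $a^{1/p^n}$, and we find
$\delta(P)=a\otimes c$. As $\chi_\pi$ is surjective, this gives
\begin{equation}
\label{eq:Tate}
  \delta(E(K))=\Kt\otimes C,\qquad \sum_{P\in E(K)}\delta(P)(G_K)=C.
\end{equation}

We can now prove the theorem, in a form which identifies the image as a
subgroup of $V\otimes V'$.

\begin{theorem}
\label{thm:main}
Let $E$ and $E'$ have good or split multiplicative reduction and $K$-rational
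$p^n$-torsion. Order the factors so that, in the list ``split multiplicative,
ordinary, supersingular'', the type of $E$ comes no later than that of $E'$.
Then $\rho(T(X)/p^n)$ is equal to

\sn
$\mathrm{(i)}$ $C\otimes C'\simeq\Z/p^n$ if the reductions are both ordinary
or both split multiplicative,

\sn
$\mathrm{(ii)}$ $C\otimes V'\simeq\Z/p^n\oplus\Z/p^n$ if the reductions are of
different types.
\end{theorem}

\begin{proof}
A finite extension of $K$ changes neither the hypotheses nor the groups $C$ and
$C'$. By (\ref{eq:sum}), it is therefore enough to show that $S_K$ is the
stated subgroup. There are two cases.

\sn
Case (a): $E$ has split multiplicative reduction.
By (\ref{eq:Tate}) and Lemma \ref{lem:cup},
$$
  S_K=C\otimes\sum_{Q\in E'(K)}\delta'(Q)(G_K).
$$
The sum is $C'$ if $E'$ has split multiplicative reduction, by (\ref{eq:Tate}).
It is $V'$ if $E'$ has good reduction, by Proposition \ref{prop:values} (ii).

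\sn
Case (b): $E$ has ordinary reduction and $E'$ has good reduction.
We have $\delta(E(K))\subset U_K\otimes V$ (Prop.\ \ref{prop:units} (i)) and
$\delta'(Q)(I_K)\subset C'$ for all $Q\in E'(K)$
(Prop.\ \ref{prop:values} (i)). Hence $S_K\subset V\otimes C'$ by
Lemma \ref{lem:cup}. This used only the good reduction of the two curves, so we
may exchange them and obtain $S_K\subset C\otimes V'$.
Since $C$ and $C'$ are direct summands,
$$
  S_K\subset(V\otimes C')\cap(C\otimes V')=C\otimes C'.
$$
Conversely, let $Q\in\Ehat'(K)$ be the point with parameter $\pi$.
Proposition \ref{prop:units} (ii), Lemma \ref{lem:cup} and
Proposition \ref{prop:values} (i) give in turn
$$
  S_K\supset(U_K\otimes C)\cup\delta'(Q)=C\otimes\delta'(Q)(I_K)=C\otimes C'.
$$
Thus $S_K=C\otimes C'$. Here $C'\simeq\Z/p^n$ if $E'$ is ordinary, and $C'=V'$
if $E'$ is supersingular.
\end{proof}

We end with a remark on the hypotheses. The introduction and the proof in
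\cite{HH13} assume good or split multiplicative reduction, as we did, while
Theorem 3.4 there is worded for semi-stable reduction. The two differ only when
$p^n=2$. Indeed, let $E$ have non-split multiplicative reduction. It is the
twist of a Tate curve by the character $\eta$ of the unramified quadratic
extension $K'/K$. So $G_K$ acts on $E[p^j]/\mu_{p^j}\simeq\Z/p^j$ through
$\eta$ for all $j$, and $V\subset E(K)$ forces $p^n=2$.

Even then the image is $\Z/2\oplus\Z/2$ whenever $E'$ is of another type, as
(ii) asserts. To see this, define $C$ over $K'$ and use Lemma \ref{lem:cup}
with the factors exchanged. Suppose first that $E'$ has good reduction.
For $P\in E(L)$ we have $\delta(P)(I_L)\subset C$, by (\ref{eq:Tate}) over
$LK'$. Hence $S_L\subset C\otimes V'$ for all $L$ by
Proposition \ref{prop:units} (i), with equality for $L=K'$ by Case (a).
Suppose next that $E'$ has split multiplicative reduction. Then
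$S_L=\bigl(\sum_{P\in E(L)}\delta(P)(G_L)\bigr)\otimes C'$, which is
$C\otimes C'$ for $L=K'$. If $P\in V\smallsetminus C$ and $2R=P$, then $R$
generates $E[4]/\mu_4$, so $\sigma R-R\notin C$ when $\eta(\sigma)=-1$.
Therefore $S_K+S_{K'}=V\otimes C'$, and this is the image.

\begin{thebibliography}{99}

\bibitem{Blo81}
S.~Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic
surfaces}, Ann.\ of Math.\ (2) \textbf{114} (1981), 229--265.

\bibitem{Gaz18}
E.~Gazaki, \emph{A finer Tate duality theorem for local Galois symbols},
arXiv:1703.06974.

\bibitem{Gaz19}
E.~Gazaki, \emph{A Tate duality theorem for local Galois symbols II;
the semi-abelian case}, arXiv:1808.05680.

\bibitem{GH21}
E.~Gazaki and T.~Hiranouchi, \emph{Divisibility results for zero-cycles},
arXiv:2004.05255.

\bibitem{GL22}
E.~Gazaki and I.~Leal, \emph{Zero cycles on a product of elliptic curves over a
$p$-adic field}, Int.\ Math.\ Res.\ Not.\ IMRN (2022), no.~14, 10586--10625.

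\bibitem{Hir16}
T.~Hiranouchi, \emph{Milnor $K$-groups attached to elliptic curves over a
$p$-adic field}, Funct.\ Approx.\ Comment.\ Math.\ \textbf{54} (2016), 39--55.

\bibitem{Hir21}
T.~Hiranouchi, \emph{Galois symbol maps for abelian varieties over a $p$-adic
field}, arXiv:1911.10669.

\bibitem{Hir26}
T.~Hiranouchi, \emph{Non-injective Galois symbols for products of elliptic
curves over $p$-adic fields}, arXiv:2612.13266.

\bibitem{HH13}
T.~Hiranouchi and S.~Hirayama, \emph{On the cycle map for products of elliptic
curves over a $p$-adic field}, Acta Arith.\ \textbf{157} (2013), 101--118.
Cited from arXiv:1010.2600.

\bibitem{Kaw02}
M.~Kawachi, \emph{Isogenies of degree $p$ of elliptic curves over local fields
and Kummer theory}, Tokyo J.\ Math.\ \textbf{25} (2002), 247--259.

\bibitem{LT65}
J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields},
Ann.\ of Math.\ (2) \textbf{81} (1965), 380--387.

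\bibitem{Maz72}
B.~Mazur, \emph{Rational points of abelian varieties with values in towers of
number fields}, Invent.\ Math.\ \textbf{18} (1972), 183--266.

\bibitem{MR09}
J.~Murre and D.~Ramakrishnan, \emph{Local Galois symbols on $E\times E$},
Motives and algebraic cycles, Fields Inst.\ Commun., vol.~56,
Amer.\ Math.\ Soc., 2009, 257--291.

\bibitem{RS00}
W.~Raskind and M.~Spie\ss, \emph{Milnor $K$-groups and zero-cycles on products
of curves over $p$-adic fields}, Compositio Math.\ \textbf{121} (2000), 1--33.

\bibitem{Ser79}
J.-P.~Serre, \emph{Local fields}, Grad.\ Texts in Math., vol.~67,
Springer, 1979.

\bibitem{Sil94}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
Grad.\ Texts in Math., vol.~151, Springer, 1994.

\bibitem{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second ed.,
Grad.\ Texts in Math., vol.~106, Springer, 2009.

\bibitem{Tak11}
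T.~Takemoto, \emph{Zero-cycles on products of elliptic curves over $p$-adic
fields}, Acta Arith.\ \textbf{149} (2011), 201--214.

\bibitem{Yam05}
T.~Yamazaki, \emph{On Chow and Brauer groups of a product of Mumford curves},
Math.\ Ann.\ \textbf{333} (2005), 549--567.

\end{thebibliography}

\end{document}
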